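\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[A virial proof of Dirac scattering]{A virial proof of scattering for cubic and Yukawa--Hartree Dirac equations with decaying spacetime metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho recently proved small-data scattering for massive cubic and
Yukawa--Hartree Dirac equations on $\R^{1+3}$ with a small
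time-dependent metric perturbation of spatial decay rate $\rho>7/2$.
We give a shorter proof that needs no pseudodifferential calculus.
One virial inequality, proved by integration by parts, yields both the
weighted energy estimate for the perturbed flow and the endpoint
retarded estimate for the free flow. A cutoff at a single radius joins
them. The proof works for $\rho>3$ and lowers the loss of regularity
from $5/(2(\rho-1))$ to $2/(\rho-1)$. An appendix removes the loss for
the cubic equation.
\end{abstract}

\maketitle

\section{Introduction}

A change of metric perturbs the Dirac Hamiltonian at top order, so
Duhamel's formula for the flat flow loses a derivative. When the metric
depends on time there is also no conserved energy and no spectral
theory. Cho~\cite{Cho} nevertheless obtained small-data scattering, by
splitting the spinor into two coupled pseudodifferential half-waves and
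cutting each frequency of the solution at its own radius.

We show that neither decomposition is needed. We prove a Morawetz
inequality for the Dirac equation itself and keep its source term as a
pointwise product. Estimating this product in two ways gives the two
weighted estimates on which the proof rests. We then localize the
\emph{initial datum} in frequency, so that no frequency projection is
ever commuted with the metric or with a spatial cutoff.

\subsection{The operator class}
The setting is that of~\cite{Cho}. Let $M>0$, $D_t=-i\partial_t$ and
$D=-i\nabla_x$, $x\in\R^3$. Let $\alpha^1,\alpha^2,\alpha^3,\beta$ be
pairwise anticommuting Hermitian $4\times4$ matrices with square $I_4$.
Given a real positive definite matrix $(g^{ij})=I_3+h(t,x)$ with
positive square root $e$, and a complex $4\times4$ matrix $C(t,x)$, put
\begin{equation}\label{hamiltonian}
 H=\frac12\sum_{j,k}\alpha^k\bigl(e_k^{\ j}D_j+D_je_k^{\ j}\bigr)+M\beta,
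 \qquad B=H+C.
\end{equation}

\begin{assumption}\label{ass}
We have $h\in C^1(\R;C_b^J)$, $C\in C(\R;C_b^J)$, and for $|\gamma|\le J$
\[
 |\partial_x^\gamma h|\le\varepsilon\jx^{-\rho-|\gamma|},\qquad
 |\partial_t\partial_x^\gamma h|+|\partial_x^\gamma C|
 \le\varepsilon\jx^{-\rho-1-|\gamma|}.
\]
\end{assumption}

This covers the geometric Dirac Hamiltonian of a synchronous metric,
whose spin connection goes into $C$; see~\cite[Section~2.3]{Cho}.
We study
\begin{equation}\label{equation}
 (D_t+B)\psi=\lambda\mathcal N(\psi),\qquad\psi(0)=\psi_0,\qquad
 \mathcal N(\psi)=\bigl(V*(\psi^\dagger C_1\psi)\bigr)C_2\psi,
\end{equation}
with $\lambda\in\R$ and constant matrices $C_1,C_2$. Finite sums of such
terms are allowed. The \emph{cubic case} is the one in which $V$ is the
unit mass at the origin. In the \emph{Hartree case},
$V(x)=e^{-b|x|}/|x|$ with $b>0$.

\subsection{Main results}
Write $U(t,r)$ for the propagator of $D_t+B$.

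\begin{theorem}[Local cubic interactions]\label{thm:cubic}
Let $\rho>3$ and $s>1+2/(\rho-1)$. Let Assumption~\ref{ass} hold with
$J$ large enough and $\varepsilon$ small enough, depending on $M,\rho,s$.
In the cubic case, every sufficiently small $\psi_0\in H^s$ gives a
solution of \eqref{equation} with
\[
 \psi\in C_b(\R;H^s)\cap L^2_tL^\infty_x,\qquad
 \|\psi\|_{L^\infty_tH^s_x}+\|\psi\|_{L^2_tL^\infty_x}
 \lesssim\|\psi_0\|_{H^s}.
\]
This class contains no other solution with the same datum, and the
data-to-solution map is Lipschitz. The solution scatters: for some
$\psi_\pm\in H^s$,
\[
 \|\psi(t)-U(t,0)\psi_\pm\|_{H^s}\to0\qquad(t\to\pm\infty).
\]
Each sufficiently small $\psi_+$, or $\psi_-$, is the profile of exactly
one solution in the class, and that solution is small.
\end{theorem}

Below, $N$ and $\mu$ range over $\{1,2,4,\dots\}$, and $P_N$ are the
inhomogeneous Littlewood--Paley multipliers. The multipliers $P_q$,
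$q\in\mathcal Q_\mu$, form a smooth partition of unity adapted to the
lattice of frequency cubes of side $\mu$. Following~\cite{Cho}, set
\[
 \|u\|_{Q^\delta}^2=\sum_NN^{2\delta}\sum_\mu\mu^{-2}
 \sum_{q\in\mathcal Q_\mu}\|P_qP_Nu\|_{L^2_tL^\infty_x}^2.
\]

\begin{theorem}[Yukawa--Hartree interactions]\label{thm:hartree}
Let $\rho>3$, $\delta>0$ and $s>\frac12+\delta+2/(\rho-1)$. In the
Hartree case, for $J$ large and $\varepsilon$ small, all conclusions of
Theorem~\ref{thm:cubic} hold with $Q^\delta$ in place of
$L^2_tL^\infty_x$.
\end{theorem}

These results contain Theorems~1.2 and~1.3 of~\cite{Cho}, which require
$\rho>7/2$ and have $5/(2(\rho-1))$ in place of $2/(\rho-1)$. The norm
called $Q_s$ there is $Q^\delta$ for some
$0<\delta<s-\frac12-5/(2(\rho-1))$. On the way we reprove Cho's linear
theorem, for every real $s$.

\begin{theorem}[Uniform weighted energy]\label{thm:linear}
Let $\rho>2$, $s\in\R$, $0<\nu<\min\{1,\rho-2\}$ and
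$w=\jx^{-(3+\nu)/2}$. Let Assumption~\ref{ass} hold with $J$ large and
$\varepsilon$ small. If $(D_t+B)u=F_1+F_2$ on an interval $I$ with
endpoint $t_0$, then, uniformly in $I$,
\begin{equation}\label{LE}
 \|u\|_{L^\infty(I;H^s)}+\|wu\|_{L^2(I;H^s)}
 \lesssim\|u(t_0)\|_{H^s}+\|F_1\|_{L^1(I;H^s)}
 +\|w^{-1}F_2\|_{L^2(I;H^s)}.
\end{equation}
\end{theorem}

The last statement is a refinement. It is proved in the appendix and is
not used for the other theorems.

\begin{theorem}[Full subcritical range]\label{thm:full}
Theorem~\ref{thm:cubic} holds for all $\rho>3$ and $s>1$.
\end{theorem}

\subsection*{Related work and position of the results}
In flat space, the ranges $s>1$ and $s>1/2$ are due to Machihara,
Nakanishi and Ozawa~\cite{MNO} and to Herr and Tesfahun~\cite{HT}.
Herr and Hong~\cite{HH} treat the cubic equation for $s>1$ on
time-dependent backgrounds by a global phase-space parametrix in the
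style of Metcalfe and Tataru~\cite{MT}. They allow slower decay but
assume two time derivatives of the metric, so their hypotheses do not
cover Assumption~\ref{ass}.

The closest work is~\cite{Cho}. We invoke none of its estimates, but we
take from it the radial multiplier and the weight $w$, the idea of
adding a small multiple of the multiplier to the energy, the use of
Smith's theorem, and the idea of a cutoff radius that is a power of the
frequency. Joining local and free Strichartz estimates through local
energy decay is the method of Smith and Sogge~\cite{SS} and
Burq~\cite{Burq}.

The multiplier method is due to Morawetz~\cite{Mor}; see Metcalfe and
Sogge~\cite{MS} for small time-dependent metrics. Boussaid, D'Ancona and
Fanelli~\cite{BDF} applied it to the squared Dirac equation. The form we
use, $[H,HA+AH]=[H^2,A]$, is the basic identity of Cossetti, Fanelli and
Pizzichillo~\cite{CFP}. These two papers have constant principal
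coefficients. Endpoint estimates with weighted $L^2$ sources occur, for
Schr\"odinger equations, in Ionescu and Kenig~\cite{IK} and in Banica
and Duyckaerts~\cite{BD}; the latter also argue by duality with a
backward solution. Dispersion on frequency cubes comes
from~\cite{KT,HT}, and the telescoping in Section~\ref{sec:nonlinear} is
Meyer's~\cite{Meyer}.

\subsection{Outline of the proof}
Section~\ref{sec:virial} proves the virial inequality and
Theorem~\ref{thm:linear}. It takes the place of the symbol calculus, the
coupled half-wave system and the square-root commutator estimate
of~\cite{Cho}. Section~\ref{sec:free} applies the same inequality with a
source in $L^2_tL^1_x$. By duality this gives the free retarded
estimate, with no Whitney decomposition in time.
Section~\ref{sec:gluing} proves a two-term bound for each fixed radius
and then chooses the radius according to the datum. This avoids square
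sums over varying families of operators. Section~\ref{sec:nonlinear}
handles both nonlinearities by one Cauchy--Schwarz inequality.

Besides textbook material we quote two results: the free Klein--Gordon
decay estimate \eqref{KG} and Smith's short-time estimate \eqref{Smith}
for scalar wave equations. Both are also used in~\cite{Cho}.

\section{A virial inequality and the full Dirac evolution}\label{sec:virial}

\subsection{Notation}
Put $B_0=\alpha\cdot D+M\beta$, so that $B_0^2=M^2-\Delta$, and
\[
 K=B-B_0,\qquad L=D_t+B,\qquad L_0=D_t+B_0,\qquad
 |u|_k=\sum_{|\gamma|\le k}|\partial_x^\gamma u|.
\]
In mixed norms the time exponent comes first. Note that
$\|wu\|_{H^k}\asymp\|w|u|_k\|_2$. The system $Lu=F$ is symmetric
hyperbolic. Hence $U(t,r)$ exists on any fixed $H^s$ if $J$ is large,
and is uniformly bounded for $|t-r|\le1$.

Let $\Diff^m_\tau$ denote the differential operators in $x$ of order at
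most $m$ whose matrix coefficients satisfy
$|\partial_x^\gamma c|\lesssim\jx^{-\tau-|\gamma|}$, uniformly in $t$,
for the finitely many $\gamma$ that we use. By the Leibniz rule both
indices add under composition. In a commutator with a \emph{scalar}
operator, one order is lost and one power of decay is gained.
Assumption~\ref{ass} gives
\begin{equation}\label{classes}
 H-B_0\in\varepsilon\Diff^1_\rho,\qquad
 \partial_tH\in\varepsilon\Diff^1_{\rho+1},\qquad
 C\in\varepsilon\Diff^0_{\rho+1}.
\end{equation}
Fix $\nu$ and $w$ as in Theorem~\ref{thm:linear}. Then
$\jx^{-\rho-1}\le w^2$.

\subsection{The virial inequality}

\begin{lemma}\label{lem:virial}
Let $k\ge1$ be an integer, $J$ large and $\varepsilon$ small. If $I$ is
a compact interval with endpoint $t_0$ and $u\in C^1(I;H^{k+2})$, then
\begin{multline}\label{virial}
 \|u\|_{L^\infty(I;H^k)}^2+\|wu\|_{L^2(I;H^k)}^2
 +\|\jx w\nabla u\|_{L^2(I;H^{k-1})}^2\\
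 \lesssim\|u(t_0)\|_{H^k}^2+\int_I\!\int|u|_k\,|Lu|_k\,dx\,dt.
\end{multline}
\end{lemma}

\begin{proof}
Let $\varphi$ be a function of $r=|x|$ with $\varphi'(0)=0$ and
$\varphi''(r)=\langle r\rangle^{-1-\nu}$. Since $\varphi'$ is bounded,
the symmetric scalar operator
$A=\frac12(\nabla\varphi\cdot D+D\cdot\nabla\varphi)$ lies in
$\Diff^1_0$. The Hessian of $\varphi$ has the eigenvalues $\varphi''$ and
$\varphi'/r\ge\varphi''=\jx^2w^2$. Also
\[
 -\Delta^2\varphi=-\varphi''''-\frac4r\varphi'''
 =(1+\nu)\bigl(5+(2-\nu)r^2\bigr)\langle r\rangle^{-5-\nu}\ge w^2.
\]
The identity
$i[-\Delta,A]=2D\cdot\nabla^2\varphi\,D-\frac12\Delta^2\varphi$
therefore gives
\begin{equation}\label{positive}
 \langle i[B_0^2,A]u,u\rangle
 \ge2\|\jx w\nabla u\|_2^2+\tfrac12\|wu\|_2^2.
\end{equation}

Suppose that $k=1$ and that $t_0$ is the left endpoint. Consider the
symmetric operator
\[
 E=H^2-\kappa(HA+AH)\in\Diff^2_0.
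\]
Because $M>0$, we have
$\|Hu\|_2\asymp\|B_0u\|_2\asymp\|u\|_{H^1}$. So we can fix $\kappa>0$,
independently of $\varepsilon$, such that
$\langle Eu,u\rangle\asymp\|u\|_{H^1}^2$. From
$\partial_tu=-iHu-iCu+iLu$ and the exact identity
$[H,E]=-\kappa[H^2,A]$ we get
\begin{gather*}
 \frac d{dt}\langle Eu,u\rangle+\kappa\langle i[B_0^2,A]u,u\rangle
 =\re\langle Wu,u\rangle+2\re\langle Eu,iLu\rangle,\\
 W=\partial_tE-i\kappa[H^2-B_0^2,A]+2iC^*E.
\end{gather*}
As $A$ is scalar, \eqref{classes} shows that
$W\in\varepsilon\Diff^2_{\rho+1}$. One integration by parts gives
\[
 |\langle Wu,u\rangle|\lesssim\varepsilon\int w^2|u|_1^2\,dx,\qquad
 |\langle Eu,Lu\rangle|\lesssim\int|u|_1|Lu|_1\,dx.
\]
For $\varepsilon\ll\kappa$ the first term is absorbed by
\eqref{positive}, and integration in time proves \eqref{virial}. If
$t_0$ is the right endpoint, replace $\kappa$ by $-\kappa$.

For $k>1$, apply this case to $\partial^\gamma u$, $|\gamma|\le k-1$,
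and sum. Since
$[L,\partial^\gamma]=[K,\partial^\gamma]\in\varepsilon\Diff^{k-1}_{\rho+1}$,
the new terms are $O(\varepsilon\iint w^2|u|_k^2)$ and are absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For an integer $s=k\ge1$, the double integral in \eqref{virial} is at
most a constant times
\[
 \|u\|_{L^\infty H^k}\|F_1\|_{L^1H^k}
 +\|wu\|_{L^2H^k}\|w^{-1}F_2\|_{L^2H^k}.
\]
This gives \eqref{LE} for smooth data and sources, and then in general
by density. By Duhamel's formula, \eqref{LE} is equivalent to uniform
bounds, between the spaces $H^s$ and $L^2H^s$, for the operators
\begin{gather*}
 f\mapsto U(t,r)f,\qquad f\mapsto wU(\cdot,r)f,\qquad
 F\mapsto\int U(t,r)wF(r)\,dr,\\
 F\mapsto\int_{\pm(\cdot-r)>0}wU(\cdot,r)wF(r)\,dr.
\end{gather*}
Their adjoints form the same list for $B^*=H+C^*$, which also satisfies
Assumption~\ref{ass}. Thus \eqref{LE} holds for $s=-k$, and by
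interpolation for $|s|\le k$.
\end{proof}

\section{Fourier cutoffs and free Dirac estimates}\label{sec:free}

From now on we treat the two equations together, with
\[
 (X,s_X)=(L^2L^\infty,1)\ \text{ in the cubic case},\qquad
 (X,s_X)=(Q^\delta,\tfrac12+\delta)\ \text{ in the Hartree case}.
\]
For $\mu\le N$, call a scalar or matrix function $m(\xi)$ a \emph{cutoff
of type $(\mu,N)$} if $|\partial^\gamma m|\lesssim\mu^{-|\gamma|}$ and
$m$ is supported in a set of diameter $O(\mu)$ on which
$\langle\xi\rangle\asymp N$. The kernel of $m(D)$ then has $L^1$ norm
$O(1)$. Multiplication by a symbol of order zero preserves the type.

\begin{lemma}[Integrable dispersion]\label{lem:kernel}
If $m$ is a cutoff of type $(\mu,N)$, then
\[
 \int_\R\|e^{-itB_0}m(D)\|_{L^1\to L^\infty}\,dt
 \lesssim\Lambda:=\mu N\log(2N).
\]
\end{lemma}

\begin{proof}
Let $\omega(\xi)=(M^2+|\xi|^2)^{1/2}$. Since
$e^{-itB_0}=\frac12\sum_\pm e^{\mp it\omega(D)}(1\pm B_0\omega(D)^{-1})$,
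it is enough to integrate the bound (cf.~\cite[Lemma~3.6]{HT})
\[
 \|e^{it\omega(D)}m(D)\|_{L^1\to L^\infty}
 \lesssim\min\{\mu^3,\ \mu N|t|^{-1},\ N^{5/2}|t|^{-3/2}\},
\]
splitting at $|t|=N/\mu^2$ and $|t|=N^3$. The first entry is the volume
of the support. The third follows from the classical
estimate~\cite[Section~2.5]{NS}
\begin{equation}\label{KG}
 \|e^{it\omega(D)}P_N\|_{L^1\to L^\infty}\lesssim N^{5/2}|t|^{-3/2}.
\end{equation}
For the second, a partition of unity of order zero lets us assume that
$\langle\xi_1\rangle\asymp N$ on the support of $m$. As $m(D)$ is
bounded on $L^1$, we may replace $m$ by
$\mathbf1_S(\xi_1)\zeta(\xi'/N)$. Here $S$ is the projection of the
support, so $|S|\lesssim\mu$, and $\zeta\in C_c^\infty(\R^2)$ is fixed.
For fixed $\xi_1\in S$ and $\xi'=N\eta$ we have
$\omega=N(c^2+|\eta|^2)^{1/2}$ with $c\asymp1$. The last square root has
a uniformly nondegenerate Hessian on the support of $\zeta$. By
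stationary phase the $\xi'$ integral in the kernel is $O(N^2/(N|t|))$.
Now integrate over $S$.
\end{proof}

\begin{proposition}[Free estimate with a weighted source]\label{prop:free}
For $\sigma>s_X$, $r\in\R$ and $z\in C(\R;H^\sigma)$,
\begin{equation}\label{free}
 \|z\|_X\lesssim\|z(r)\|_{H^\sigma}+\|w^{-1}L_0z\|_{L^2H^\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for a real scalar cutoff $m$ of type $(\mu,N)$,
\begin{equation}\label{block}
 \|m(D)z\|_{L^2L^\infty}
 \lesssim\Lambda^{1/2}\bigl(\|z(r)\|_2+\|w^{-1}L_0z\|_{L^2L^2}\bigr).
\end{equation}
We treat $t>r$; the other half-line is the same. Take
$\Phi\in C_c^\infty((r,T)\times\R^3)$ with $\|\Phi\|_{L^2L^1}=1$, and
solve
\[
 L_0y=B_0^{-1}m(D)\Phi,\qquad y(T)=0.
\]
For $|\gamma|\le1$ the symbol of $\partial^\gamma B_0^{-1}m(D)$ is a
cutoff of type $(\mu,N)$. Hence $\||L_0y|_1\|_{L^2L^1}\lesssim1$.
Lemma~\ref{lem:kernel} and Young's inequality in time give
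$\||y|_1\|_{L^2L^\infty}\lesssim\Lambda$. Lemma~\ref{lem:virial}, with
$B=B_0$, $I=[r,T]$ and $t_0=T$, now yields
\[
 \|y\|_{L^\infty(I;H^1)}^2+\|wy\|_{L^2(I;H^1)}^2
 \lesssim\iint|y|_1|L_0y|_1\,dx\,dt\lesssim\Lambda.
\]
The function $v=B_0y$ satisfies $L_0v=m(D)\Phi$ and $|v|\lesssim|y|_1$.
Integrating $\frac d{dt}\langle z,v\rangle$ over $I$, we find
\[
 \Bigl|\int\langle m(D)z,\Phi\rangle\,dt\Bigr|
 \le\|z(r)\|_2\|v(r)\|_2+\|w^{-1}L_0z\|_{L^2L^2}\|wv\|_{L^2(I;L^2)}.
\]
Taking the supremum over $T$ and $\Phi$ proves \eqref{block}.

To sum the pieces we use, for all $\mu,N$ and $0\le c\le2$,
\[
 \sum_{q\in\mathcal Q_\mu}\|\jx^cP_qP_Nf\|_2^2
 \lesssim N^{-2\sigma}\|\jx^cf\|_{H^\sigma}^2.
\]
For $c=0$ and $c=2$ this follows from Plancherel's theorem, since the
symbols of $P_qP_N$ are bounded in $C^2$ and have bounded overlap.
Complex interpolation gives the other $c$. Apply \eqref{block} to
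$P_qP_Nz$, choosing $m$ of type $(\min\{\mu,N\},N)$ and equal to one on
its Fourier support. If $\mathcal R$ is the right side of \eqref{free},
we obtain
\[
 \sum_{q\in\mathcal Q_\mu}\|P_qP_Nz\|_{L^2L^\infty}^2
 \lesssim\mu N^{1-2\sigma}\log(2N)\,\mathcal R^2.
\]
For $X=Q^\delta$, multiply by $N^{2\delta}\mu^{-2}$ and sum. For
$X=L^2L^\infty$, take $\mu=N$, so that $O(1)$ cubes occur, and sum the
square roots over $N$.
\end{proof}

\section{A local estimate and gluing at one radius}\label{sec:gluing}

\subsection{The local estimate}
In the cubic case we use Smith's theorem~\cite[Section~6]{Smith}. Let
$g^{ij}(t,x)$ be real, symmetric and uniformly elliptic, with $g$,
$\nabla_{t,x}g$ and $\nabla_x^2g$ bounded, and let $6<p<\infty$. Then on
intervals $I\ni r$ of length at most $T_0$,
\begin{equation}\label{Smith}
 \|y\|_{L^{2p/(p-6)}(I;L^p)}\lesssim\|y(r)\|_{H^1}+\|\partial_ty(r)\|_2
 +\|(\partial_t^2-g^{ij}\partial_i\partial_j)y\|_{L^1(I;L^2)}.
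\end{equation}
The constant and $T_0\in(0,1]$ depend only on $p$ and on the bounds for
$g$.

\begin{lemma}\label{lem:local}
For $\sigma>s_X$ and $z\in C^1(\R;H^{\sigma+1})$,
\[
 \|z\|_X\lesssim\|z\|_{L^2H^\sigma}+\|Lz\|_{L^2H^\sigma}.
\]
\end{lemma}

\begin{proof}
In the Hartree case Bernstein's inequality suffices, since it gives
\[
 \sum_\mu\mu^{-2}\sum_{q\in\mathcal Q_\mu}\|P_qP_Nf\|_\infty^2
 \lesssim\sum_\mu\mu^{-2}\min\{\mu,N\}^3\|P_Nf\|_2^2
 \lesssim N\|P_Nf\|_2^2.
\]

In the cubic case let $U_H$ be the propagator of $D_t+H$, let $|I|=T_0$
and $r\in I$, and put $y=U_H(\cdot,r)f$ with $f$ smooth. Then
$\partial_t^2y=-H^2y-i(\partial_tH)y$. By the anticommutation relations,
$H^2+g^{ij}\partial_i\partial_j$ has order one. So \eqref{Smith} gives
$\|y\|_{L^2(I;L^p)}\lesssim\|f\|_{H^1}$. The Gagliardo--Nirenberg
inequality
\begin{equation}\label{GN}
 \|y\|_\infty\lesssim\|y\|_p^{1-\theta}\|y\|_{H^2}^\theta,
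 \qquad\theta=\frac6{p+6},
\end{equation}
turns this into
$\|y\|_{L^2(I;L^\infty)}\lesssim\|f\|_{H^1}^{1-\theta}\|f\|_{H^2}^\theta$.
Choose $p$ with $1+\theta<\sigma$ and sum over the pieces $P_Nf$. This
gives $\|U_H(\cdot,r)f\|_{L^2(I;L^\infty)}\lesssim\|f\|_{H^\sigma}$. By
Duhamel's formula,
\[
 \|z\|_{L^2(I;L^\infty)}^2
 \lesssim\|z(r)\|_{H^\sigma}^2+\|Lz-Cz\|_{L^2(I;H^\sigma)}^2.
\]
Average over $r\in I$ and sum over a partition of $\R$ into such
intervals.
\end{proof}

\subsection{The global estimate}

\begin{proposition}\label{prop:global}
Let $\rho>3$ and $s>s_X+2/(\rho-1)$. For $J$ large and $\varepsilon$
small,
\begin{equation}\label{global}
 \sup_r\|U(\cdot,r)f\|_X\lesssim\|f\|_{H^s}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $0<\nu<\min\{1,\rho-3\}$ and $\sigma>s_X$ with
$s':=\sigma+(2+\nu)/(\rho-1)<s$. Let $\chi$ be smooth, equal to one for
$|x|\le1$ and to zero for $|x|\ge2$, and put $\chi_R(x)=\chi(x/R)$ for
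$R\ge1$. If $\widehat f$ has compact support, then $u=U(\cdot,r)f$
satisfies
\begin{equation}\label{split}
 L(\chi_Ru)=[B,\chi_R]u,\qquad
 L_0\bigl((1-\chi_R)u\bigr)=-[B_0,\chi_R]u-(1-\chi_R)Ku.
\end{equation}
The two commutators are matrices of size $O(R^{-1})$ supported where
$|x|\asymp R$. Also $K\in\Diff^1_\rho$ and $w^{-2}=\jx^{3+\nu}$. Writing
$u=w^{-1}(wu)$, we get at each time
\begin{align*}
 \|\chi_Ru\|_{H^\sigma}+\|[B,\chi_R]u\|_{H^\sigma}
 +\|w^{-1}[B_0,\chi_R]u\|_{H^\sigma}
 &\lesssim R^{2+\nu}\|wu\|_{H^\sigma},\\
 \|w^{-1}(1-\chi_R)Ku\|_{H^\sigma}
 &\lesssim R^{3+\nu-\rho}\|wu\|_{H^{\sigma+1}}.
\end{align*}
Apply Lemma~\ref{lem:local} to $\chi_Ru$, Proposition~\ref{prop:free} to
$(1-\chi_R)u$, and Theorem~\ref{thm:linear} to the norms of $wu$. For
every $R\ge1$ this gives
\[
 \|U(\cdot,r)f\|_X
 \lesssim R^{2+\nu}\bigl(\|f\|_{H^\sigma}+R^{1-\rho}\|f\|_{H^{\sigma+1}}\bigr).
\]
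For the datum $P_Nf$ take $R=N^{1/(\rho-1)}$. Then
$\|U(\cdot,r)P_Nf\|_X\lesssim N^{s'-s}\|f\|_{H^s}$, which is summable
in $N$.
\end{proof}

\section{Nonlinear estimates and scattering}\label{sec:nonlinear}

\subsection{The trilinear estimate}
Put $\mathcal T(f_1,f_2,f_3)=(V*(f_1^\dagger C_1f_2))C_2f_3$ and
\[
 \|f\|_Y=\bigl\|V*|f|^2\bigr\|_\infty^{1/2}.
\]
In the cubic case $Y=L^\infty$. In the Hartree case $\|\cdot\|_Y$ is a
supremum of weighted $L^2$ norms. In both cases it is a
translation-invariant norm.

\begin{lemma}\label{lem:trilinear}
We have $\|u\|_{L^2Y}\lesssim\|u\|_X$. For $s>0$,
\begin{equation}\label{tame}
 \|\mathcal T(f_1,f_2,f_3)\|_{H^s}
 \lesssim\sum_{j=1}^3\|f_j\|_{H^s}\prod_{k\ne j}\|f_k\|_Y.
\end{equation}
\end{lemma}

\begin{proof}
The first claim needs proof only in the Hartree case. There
$\widehat V=4\pi/(b^2+|\xi|^2)$ is a symbol of order $-2$, so
$\|P_\mu V\|_1\lesssim\mu^{-2}$. Let $f=P_Nu(t)$. In $(P_\mu V)*|f|^2$,
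expand both factors $f$ in the cubes of $\mathcal Q_\mu$. Only pairs of
cubes at distance $O(\mu)$ contribute, whence
\[
 \|f\|_Y^2\le\sum_\mu\bigl\|(P_\mu V)*|f|^2\bigr\|_\infty
 \lesssim\sum_\mu\mu^{-2}\sum_{q\in\mathcal Q_\mu}\|P_qf\|_\infty^2.
\]
Thus $\|P_Nu\|_{L^2Y}\lesssim N^{-\delta}\|u\|_{Q^\delta}$, and we sum
over $N$.

Since $V\ge0$, the Cauchy--Schwarz inequality gives
\[
 |\mathcal T(f_1,f_2,f_3)|^2\lesssim(V*|f_1|^2)(V*|f_2|^2)|f_3|^2.
\]
Since $V$ is even, $\int(V*|f_j|^2)|f_3|^2=\int|f_j|^2(V*|f_3|^2)$.
Therefore
\begin{equation}\label{L2}
 \|\mathcal T(f_1,f_2,f_3)\|_2\lesssim\|f_j\|_2\prod_{k\ne j}\|f_k\|_Y
 \qquad\text{for each }j=1,2,3.
\end{equation}
The operators $S_N=\sum_{N'\le N}P_{N'}$ are uniformly bounded on $Y$ by
translation invariance. Put $T_N=\mathcal T(S_Nf_1,S_Nf_2,S_Nf_3)$ and
$T_{1/2}=0$. By \eqref{L2}, $T_N\to\mathcal T(f_1,f_2,f_3)$ in $L^2$ and
\[
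 \|T_N-T_{N/2}\|_2\lesssim\sum_j\|P_Nf_j\|_2\prod_{k\ne j}\|f_k\|_Y.
\]
This difference has frequencies $O(N)$, so
\[
 \|P_{N'}\mathcal T(f_1,f_2,f_3)\|_2
 \lesssim\sum_{N\gtrsim N'}\|T_N-T_{N/2}\|_2.
\]
As $s>0$, Young's inequality for sequences gives \eqref{tame}.
\end{proof}

\subsection{Contraction and asymptotic profiles}

\begin{proof}[Proof of Theorems~\ref{thm:cubic} and~\ref{thm:hartree}]
Let $Z=C_b(\R;H^s)\cap X$. For $t_0\in\{0,\pm\infty\}$ and $f\in H^s$,
consider
\begin{equation}\label{integral}
 \psi(t)=U(t,0)f+i\lambda\int_{t_0}^tU(t,r)\mathcal N(\psi(r))\,dr.
\end{equation}
Restriction in time does not increase the norm of $X$. So by \eqref{LE},
\eqref{global} and Minkowski's inequality, the map
$f\mapsto U(\cdot,0)f$ and the Duhamel operator are bounded from $H^s$
and $L^1H^s$, respectively, to $Z$. Lemma~\ref{lem:trilinear} gives
\[
 \|\mathcal N(u)-\mathcal N(v)\|_{L^1H^s}
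 \lesssim(\|u\|_Z+\|v\|_Z)^2\|u-v\|_Z.
\]
For small $f$, the contraction principle yields a solution of
\eqref{integral} with $\|\psi\|_Z\lesssim\|f\|_{H^s}$, which is
Lipschitz in $f$. If $\psi,\tilde\psi\in Z$ are any two solutions, then
\eqref{L2} gives
\[
 \|(\psi-\tilde\psi)(t)\|_2\lesssim\Bigl|\int_{t_0}^t
 \bigl(\|\psi\|_Y^2+\|\tilde\psi\|_Y^2\bigr)\|\psi-\tilde\psi\|_2\,dr\Bigr|.
\]
The factor in parentheses is integrable over $\R$, so $\psi=\tilde\psi$
by Gronwall's inequality.

The choice $t_0=0$ solves the Cauchy problem. For any solution
$\psi\in Z$, the function $U(0,t)\psi(t)$ has derivative
$i\lambda U(0,t)\mathcal N(\psi(t))\in L^1H^s$. It therefore has limits
$\psi_\pm$ in $H^s$. This is scattering, because $U(t,0)$ is uniformly
bounded. Finally, a solution in $Z$ has the profile $\psi_\pm=f$ exactly
when it solves \eqref{integral} with $t_0=\pm\infty$. This gives the
last assertion.
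\end{proof}

\appendix
\section{The cubic equation in the full subcritical range}

The loss in Proposition~\ref{prop:global} has two sources: we discarded
the third term of \eqref{virial}, and we used time intervals of fixed
length. We now keep that term. As is customary on asymptotically flat
spaces (compare~\cite{HTW}), we also use intervals of length comparable
to $|x|$.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By Section~\ref{sec:nonlinear} we only need \eqref{global} for
$X=L^2L^\infty$ and $s>1$. Let $u=U(\cdot,r)f$, where $\|f\|_2=1$ and
$f$ has frequencies $O(N)$. It suffices to show $\|u\|_X\lesssim N^{s'}$
for some $s'<s$. Fix $1<\sigma<2$, $0<\nu<\min\{1,\rho-3\}$ and
$6<p<\infty$, and put $w_1=\jx w$. By Theorem~\ref{thm:linear},
Lemma~\ref{lem:virial} and interpolation,
\begin{equation}\label{sharp}
 \|wu\|_{L^2H^\tau}\lesssim N^\tau,\qquad
 \|w_1\nabla u\|_{L^2H^\tau}\lesssim N^{\tau+1}\qquad(0\le\tau\le2).
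\end{equation}
Take a dyadic $R\asymp N^{1/2}$ and write
\[
 u=P_1u+(1-P_1)(1-\chi_R)u+(1-P_1)\chi_Ru.
\]
By \eqref{block}, $\|P_1u\|_X\lesssim1+\|w^{-1}Ku\|_{L^2L^2}\lesssim N$.

\emph{The exterior term.} For the blocks other than $P_1$, the cutoff
$m$ in the proof of Proposition~\ref{prop:free} may be taken to vanish
near the origin. We can then replace $B_0^{-1}$ there by
$\partial_j\Delta^{-1}$, $j=1,2,3$. The resulting functions $y_j$
satisfy $v=\sum_j\partial_jy_j$, so the third term of \eqref{virial}
controls $w_1v$. The same proof therefore gives
\[
 \|(1-P_1)z\|_X\lesssim\|z(r)\|_{H^\sigma}+\|w_1^{-1}L_0z\|_{L^2H^\sigma}.
\]
Take $z=(1-\chi_R)u$ and use \eqref{split}. We have
$\|F\|_{H^\sigma}\asymp\|\nabla F\|_{H^{\sigma-1}}+\|F\|_{H^{\sigma-1}}$,
and the zeroth-order coefficient of $K$ lies in $\Diff^0_{\rho+1}$.
Hence \eqref{sharp} gives
\begin{align*}
 \|w_1^{-1}[B_0,\chi_R]u\|_{L^2H^\sigma}
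 &\lesssim R^\nu N^\sigma+R^{1+\nu}N^{\sigma-1},\\
 \|w_1^{-1}(1-\chi_R)Ku\|_{L^2H^\sigma}
 &\lesssim R^{1+\nu-\rho}N^{\sigma+1}.
\end{align*}
Both are $O(N^{\sigma+\nu})$ because $\rho>3$.

\emph{The interior term.} The operator $1-P_1$ is bounded on $X$. Write
$\chi_R=\chi_1+\sum_\ell\phi_\ell$, where
$\phi_\ell=\chi_\ell-\chi_{\ell/2}$ and $\ell=2,4,\dots,R$.
Lemma~\ref{lem:local} gives $\|\chi_1u\|_X\lesssim N^\sigma$. Fix
$\zeta\in C_c^\infty(\R^3\setminus\{0\};[0,1])$ equal to one near
$\{1/2\le|x|\le2\}$. Define $\widetilde H$ as in \eqref{hamiltonian},
with mass $\ell M$ and with $e$ replaced by
$I_3+\zeta(x)(e(\ell t,\ell x)-I_3)$. This matrix has derivatives
bounded uniformly in $\ell$. The function
$z(t,x)=(\phi_\ell u)(\ell t,\ell x)$ solves
\[
 (D_t+\widetilde H)z=F,\qquad
 F(t,x)=\ell\bigl([H,\phi_\ell]u-\phi_\ell Cu\bigr)(\ell t,\ell x).
\]
The mass term is constant and Hermitian, so it does not affect the $L^2$
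and $H^1$ energy estimates. It enters $\widetilde H^2$ only as the
constant $\ell^2M^2$. Put $\|y\|_*=\|\nabla y\|_2+\ell^2\|y\|_2$. As in
Lemma~\ref{lem:local}, \eqref{Smith} gives
$\|y\|_{L^2(I;L^p)}\lesssim\|y(t_0)\|_*$ for $t_0\in I$, $|I|=T_0$, when
$(D_t+\widetilde H)y=0$. Duhamel's formula and averaging then give
\[
 \|z\|_{L^2L^p}^2\lesssim\int_\R\bigl(\|z\|_*^2+\|F\|_*^2\bigr)\,dt.
\]
Undo the scaling and put $\Omega=\R\times\{|x|\le2\ell\}$. By
\eqref{sharp},
\[
 \|\phi_\ell u\|_{L^2L^p}
 \lesssim\ell^{3/p}\bigl(\ell^{-1/2}\|\nabla u\|_{L^2(\Omega)}
 +\ell^{1/2}\|u\|_{L^2(\Omega)}\bigr)
 \lesssim\ell^{3/p+\nu/2}(N+\ell^2).
\]
Here $\ell^2\lesssim N$, and also
$\|\phi_\ell u\|_{L^2H^2}\lesssim\ell^2N^2\lesssim N^3$. So \eqref{GN}
yields $\|\phi_\ell u\|_X\lesssim N^{1+3/p+\nu+2\theta}$.

Altogether,
\[
 \|u\|_X\lesssim N^{\sigma+\nu}+N^{1+3/p+\nu+2\theta}\log(2N).
\]
Both exponents are less than $s$ if $\sigma-1$, $\nu$ and $1/p$ are
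small.
\end{proof}

\end{document}
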